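\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{mainthm}[subsubsection]{Main Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}\nc{\sssec}{\subsubsection}\nc{\on}{\operatorname}
\nc{\sfe}{\mathsf e}\nc{\sG}{\mathsf G}\nc{\sR}{\mathsf R}\nc{\sg}{\mathsf g}
\nc{\bA}{\mathbf A}\nc{\bB}{\mathbf B}\nc{\bC}{\mathbf C}\nc{\bD}{\mathbf D}\nc{\bH}{\mathbf H}
\nc{\CE}{\mathcal E}\nc{\CF}{\mathcal F}\nc{\CM}{\mathcal M}\nc{\CO}{\mathcal O}
\nc{\CY}{\mathcal Y}\nc{\CZ}{\mathcal Z}\nc{\BV}{\mathbb V}\nc{\one}{\mathbf 1}
\nc{\Rep}{\on{Rep}}\nc{\QCoh}{\on{QCoh}}\nc{\Vect}{\on{Vect}}\nc{\Maps}{\on{Maps}}
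\nc{\bMaps}{\mathbf{Maps}}\nc{\CHom}{\mathcal{H}om}\nc{\End}{\on{End}}\nc{\Ext}{\on{Ext}}
\nc{\Spec}{\on{Spec}}\nc{\Sym}{\on{Sym}}\nc{\Tot}{\on{Tot}}\nc{\Fam}{\on{Fam}}
\nc{\qLisse}{\on{QLisse}}\nc{\LocSys}{\on{LocSys}}\nc{\coHom}{\underline{\on{coHom}}}
\nc{\oblv}{\mathbf{oblv}}\nc{\coinv}{\mathbf{coinv}}\nc{\rig}{{\on{rigid}}}
\nc{\mmod}{\text{-}\mathrm{mod}}\nc{\wt}{\widetilde}\nc{\wh}{\widehat}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Tannakian categories adapted for spectral decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arinkin, Gaitsgory, Kazhdan, Raskin, Rozenblyum and Varshavsky proved that a lisse Hecke action along a smooth complete curve amounts to an action of quasi-coherent sheaves on the stack of local systems with restricted variation. They conjectured that the curve can be replaced by any dualizable gentle Tannakian category. We prove this conjecture, with no assumption of dualizability or of finite cohomological dimension. In particular, the spectral decomposition theorem holds over every connected scheme of finite type. We also prove a converse: a coherent Tannakian category admits spectral decomposition for all groups if and only if the Ext groups between its finite-dimensional objects are finite-dimensional.
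\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\ssec{Starting point}

\sssec{}
Let $X$ be a connected scheme of finite type, and let $\sG$ be an affine algebraic group over the field of coefficients. A \emph{lisse action} of $\Rep(\sG)$ on a DG category $\bC$ is a system of monoidal functors
$$\Rep(\sG)^{\otimes I}\to \End(\bC)\otimes \qLisse(X)^{\otimes I},$$
natural in the finite set $I$. The motivating example is given by Hecke functors.

The spectral decomposition theorem, \cite[Main Theorem 8.1.4]{AGKRRV}, identifies lisse actions with actions of $\QCoh(\LocSys^{\on{restr}}_\sG(X))$, provided that $X$ is a smooth complete curve and $\sG$ is connected. It is this theorem that spreads automorphic sheaves over Langlands parameters; see \cite{GR,Ga2} for what has since been built on it.

\sssec{}
The proof in \cite{AGKRRV} lifts the curve to characteristic zero and compares with Betti local systems. It reaches neither open curves in positive characteristic (see Remark 0.6.4 there) nor schemes of higher dimension.

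Its authors conjectured that the geometry of $X$ is irrelevant. According to \cite[Conjecture 8.3.6]{AGKRRV}, one should be able to replace $\qLisse(X)$ by any \emph{gentle Tannakian category} $\bH$, under the standing assumption that $\bH$ is dualizable as a DG category. Even this conjecture does not cover a general $X$, for which dualizability of $\qLisse(X)$ is not available.

\ssec{Summary}

\sssec{}
We work with \emph{coherent} Tannakian categories. Roughly, these are the left-complete ones that are generated by finite-dimensional objects, with no restriction on the size of cohomology. Main Theorem \ref{t:main} says the following.

\medskip

\emph{A coherent Tannakian category is adapted for spectral decomposition, for all $\sG$, if and only if each $\Ext^i$ between its finite-dimensional objects is finite-dimensional. In that case lisse actions are the same as actions of $\QCoh$ of the moduli prestack.}

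\sssec{}
The ``if'' direction contains the conjecture of \cite{AGKRRV}. It goes further in that $\bH$ need not be dualizable, its cohomological dimension may be infinite, and $\sG$ may be disconnected.

As a consequence, the spectral decomposition theorem holds for every connected $X$ of finite type, in the Betti, de Rham and \'etale contexts (Corollary \ref{c:X}). Thus $X$ may be open, singular and of any dimension, and the local systems may be wildly ramified.

\ssec{Some antecedents}

\sssec{}
The closest earlier work is Part II of \cite{AGKRRV}, which treats complete curves and modules over connective Lie algebras. The case of representations of an algebraic group is announced there without proof (Remark 8.3.4). To our knowledge the general conjecture has remained open. The Betti prototype is due to \cite{NY} and \cite[Theorem 1.5.5]{GKRV}.

We borrow two devices from \cite{AGKRRV}: the passage to the connective cover of the endomorphisms of the unit (Sect.~10.3 there), and the use of residue fields to locate a formal completion (Sects.~9.2--9.3).

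\sssec{}
Describing a homotopy type by a cochain algebra with an action of a pro-reductive group is an idea from \cite{KPT,Pr}, extending \cite{Su}. Constructing a spectral action from the case of free groups by means of sifted colimits is an idea from \cite[Chapter X]{FS}.

\ssec{Contents}

In Sect.~\ref{s:statement} we state the theorem. In Sect.~\ref{s:models} we present $\bH$ by a cochain algebra, which lets us build it by attaching cells. In Sect.~\ref{s:one} we treat the $1$-skeleton; all formal completions arise at this stage.

In Sect.~\ref{s:proof} we attach the higher cells. This expresses $\bH$ as a limit. The difficulty is that tensoring with an arbitrary monoidal category $\bA$ need not preserve this limit. However, maps between \emph{dualizable objects} of $\bA\otimes\bH$ are computed by coinvariants, hence by a colimit, and this turns out to be enough.

In Sect.~\ref{s:converse} we prove the converse.

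\ssec{Notations and conventions}

We follow \cite{AGKRRV}. The field $\sfe$ is algebraically closed of characteristic $0$. DG categories are presentable and $\sfe$-linear, and functors between them are continuous unless said otherwise. Affine schemes are derived, and $\CHom$ denotes the complex of maps. We let $\sG$ be an affine algebraic group of finite type over $\sfe$, with Lie algebra $\sg$.

A map of spaces is a \emph{monomorphism} if it is the inclusion of a union of connected components. For $V\in\Vect_\sfe$, we denote by $\BV(V)$ the prestack $S\mapsto\Maps_{\QCoh(S)}(\CO_S,V\otimes\CO_S)$.

\section{The spectral decomposition theorem}\label{s:statement}

In this section we formulate the result and list the facts that we take from the literature.

\ssec{Coherent Tannakian categories}

\sssec{}
Let $\bH$ be a symmetric monoidal DG category with a left-complete t-structure and a conservative t-exact symmetric monoidal functor $\oblv:\bH\to\Vect_\sfe$. The t-structure is then right-complete and compatible with filtered colimits. Call $h\in\bH$ \emph{finite} if $\oblv(h)$ has finite-dimensional total cohomology.

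\begin{defn}\label{d:coh}
We say that $\bH$ is a \emph{coherent Tannakian category} if:
\begin{itemize}
\item[(i)] the finite objects of $\bH^\heartsuit$ are dualizable, and every object of $\bH^\heartsuit$ is the union of its finite subobjects;
\item[(ii)] $\CHom_\bH(\one,-)$ commutes with filtered colimits in $\bH^{\geq 0}$.
\end{itemize}
We say that it is \emph{of finite type} if, moreover, $\Ext^i_\bH(\one,h)$ is finite-dimensional for every $i$ and every finite $h\in\bH^\heartsuit$.
\end{defn}

A gentle Tannakian category in the sense of \cite[Sect.~1.7.2]{AGKRRV} is coherent and of finite type. In particular this applies to $\qLisse(X)$, see \cite[Sect.~1.7.4]{AGKRRV}.

\ssec{Statement of the result}

\sssec{}
For a symmetric monoidal DG category $\bA$, set
$$P_\bH(\bA):=\Maps_{\on{SymMon}}(\Rep(\sG),\bA\otimes\bH).$$
Let $\CZ_\bH=\bMaps(\Rep(\sG),\bH)$ be the prestack whose $S$-points are the right t-exact elements of $P_\bH(\QCoh(S))$. Right t-exactness can be tested after applying $\oblv$. For $\bH=\qLisse(X)$ this prestack is $\LocSys^{\on{restr}}_\sG(X)$.

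\begin{defn}\label{d:adapted}
A \emph{universal family} is a point $\CE\in P_\bH(\QCoh(\CZ_\bH))$ lifting the tautological point of $\lim_{S\to\CZ_\bH}P_\bH(\QCoh(S))$. We say that $\bH$ is \emph{adapted} (for spectral decomposition, for the given $\sG$) if there is a universal family for which the resulting map
\begin{equation}\label{e:sym}
\Maps_{\on{SymMon}}(\QCoh(\CZ_\bH),\bA)\to P_\bH(\bA)
\end{equation}
is an isomorphism for every $\bA$.
\end{defn}

If $\bH$ is dualizable, there is a unique universal family, and $P_\bH$ is corepresented by the category $\coHom(\Rep(\sG),\bH)$. So in that case we recover the definition in \cite[Sect.~8.3.3]{AGKRRV}.

\sssec{}
For a monoidal DG category $\bA$, let $\Fam_\bH(\bA)$ be the space of natural transformations
$$\Rep(\sG)^{\otimes I}\to\bA\otimes\bH^{\otimes I}$$
of functors from finite sets to monoidal DG categories. The tensor powers of a universal family define a point of $\Fam_\bH(\QCoh(\CZ_\bH))$, and hence a map
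\begin{equation}\label{e:mon}
\Maps_{\on{Mon}}(\QCoh(\CZ_\bH),\bA)\to\Fam_\bH(\bA).
\end{equation}

\begin{mainthm}\label{t:main}
Let $\bH$ be a coherent Tannakian category.

\smallskip\noindent{\em(a)} If $\bH$ is of finite type, then for every $\sG$ there is a unique universal family, and $\bH$ is adapted.

\smallskip\noindent{\em(b)} If $\bH$ is of finite type, then \eqref{e:mon} is an isomorphism for every $\sG$ and every monoidal DG category $\bA$.

\smallskip\noindent{\em(c)} If $\bH$ is not of finite type, then for some $n$ it is not adapted for $\sG=GL_n\ltimes\mathbb G_a^n$.
\end{mainthm}

Point (a) gives \cite[Conjecture 8.3.6]{AGKRRV}:

\begin{cor}
For a dualizable gentle Tannakian category $\bH$, the functor
$$\coHom(\Rep(\sG),\bH)\to\QCoh(\bMaps(\Rep(\sG),\bH))$$
is an equivalence.
\end{cor}

Point (b) with $\bA=\End(\bC)$ gives:

\begin{cor}\label{c:X}
Let $X$ be any connected scheme of finite type over an algebraically closed field, in any of the sheaf-theoretic contexts of \cite[Sect.~1.1]{AGKRRV}. For every DG category $\bC$, the space of actions of $\QCoh(\LocSys^{\on{restr}}_\sG(X))$ on $\bC$ maps isomorphically to the space of lisse actions of $\Rep(\sG)$ on $\bC$.
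\end{cor}

\begin{rem}
For dualizable $\bH$, point (a) also classifies systems of \emph{plain} functors $\Rep(\sG)^{\otimes I}\to\bC\otimes\bH^{\otimes I}$, by \cite[Lemma 8.4.8]{AGKRRV}. We make no claim about plain functors when $\bH$ is not dualizable.
\end{rem}

\ssec{Results that we quote}

In \cite{AGKRRV} the group $\sG$ is connected, but the proofs of the statements below do not use this.

\sssec{The dualizable case}\label{sss:dualizable}
Let $P^\rig_\bH(\bA)$ be the space of $E\in P_\bH(\bA)$ equipped with a symmetric monoidal identification of $(\on{Id}\otimes\oblv)\circ E$ with $V\mapsto V\otimes\one_\bA$. Set $\CZ_\bH^\rig(S):=P_\bH^\rig(\QCoh(S))$.

Suppose that $\bH$ is dualizable. Then $\CZ_\bH$ satisfies descent, so $\CZ_\bH=\CZ_\bH^\rig/\sG$. By \cite[Sect.~8.5]{AGKRRV}, $\bH$ is adapted if and only if $\QCoh(\CZ_\bH^\rig)$, with its tautological family, corepresents $P^\rig_\bH$. If so, \eqref{e:mon} is an isomorphism, by \cite[Lemma 8.2.8(a)]{AGKRRV}.

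\sssec{Formal completions}\label{sss:formal}
Let $Y$ be a closed subset of an affine scheme $N$, cut out by finitely many equations. Restriction to the formal completion $N^\wedge_Y$ identifies $\QCoh(N^\wedge_Y)$ with the quotient of $\QCoh(N)$ by $\QCoh(N-Y)$. It is also an equivalence on the subcategory of objects supported on $Y$. See \cite[Sect.~7.1]{AGKRRV}.

Suppose that $N$ is classical and Noetherian, and let $C_\alpha$ be a family of objects of $\QCoh(N)$. By \cite[Theorem 2.8]{Ne}, the subcategory that they generate consists of the objects whose derived fibers vanish at every point where the derived fibers of all the $C_\alpha$ vanish.

\sssec{Sheaves with coefficients}\label{sss:star}
Consider the following property of a prestack $\CY$:
\begin{equation}\label{e:star}
\QCoh(\CY)\otimes\bD\overset{\sim}\to\lim_{S\to\CY}\,\QCoh(S)\otimes\bD\quad\text{for every DG category }\bD.
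\end{equation}
It holds if $\CY$ is $1$-affine. In particular, it holds for the quotient by $\sG$ of a disjoint union of formal completions as above; see \cite{Ga1} and \cite[Sects.~7.8 and 7.9.1]{AGKRRV}.

If $\pi:\CY'\to\CY$ is affine, then $\QCoh(\CY')=\pi_*\CO\mmod(\QCoh(\CY))$, and $\pi_*\CO$ is compatible with base change. Taking $\pi_*\CO$-modules on both sides, we see that \eqref{e:star} passes from $\CY$ to $\CY'$.

\sssec{Homomorphisms}\label{sss:homs}
Let $\sR$ be a pro-reductive group. Then $\CZ^\rig_{\Rep(\sR)}$ is the prestack $\bMaps_{\on{Grp}}(\sR,\sG)$ of homomorphisms. It is the disjoint union, over conjugacy classes of $\phi:\sR\to\sG$, of the classical schemes $\sG/\on{Stab}(\phi)$. A closed embedding of target groups induces a closed embedding of these prestacks. See \cite[Sects.~2.5--2.6 and Proposition 3.5.4]{AGKRRV}.

\section{Cochain models}\label{s:models}

In this section we describe coherent Tannakian categories by algebras and decompose them into cells. We do not assume finite type.

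\ssec{From algebras to categories}

\sssec{}
Let $\sR$ be a pro-reductive group. The letter $L$ will denote an irreducible representation of $\sR$.

By a \emph{cochain algebra} we mean a strictly commutative DG algebra $A$ in representations of $\sR$, with $A^{<0}=0$ and $A^0=\sfe$. It is augmented, with augmentation ideal $\overline A=A^{>0}$. We say that $A$ is \emph{of finite type} if every $L$ has finite multiplicity in every $H^i(A)$.

\sssec{}
The category $A\mmod(\Rep(\sR))$ is compactly generated by the dualizable objects $L_A:=A\otimes L$, and
\begin{equation}\label{e:homs}
\CHom(L_A,L'_A)=\CHom_\sR(L,A\otimes L').
\end{equation}
So there are no maps of negative degree between these objects, and a map of degree $0$ is zero or invertible.

A standard argument now yields a t-structure. For $i<j$, an extension of $L'_A[j]$ by $L_A[i]$ is split or zero. Hence any finite filtration with subquotients of the form $L_A[i]$ can be rearranged so that the shifts do not increase. It follows that the stable subcategory spanned by the $L_A$ has a bounded t-structure, whose heart consists of their iterated extensions. In particular, this subcategory is idempotent-complete, so it is the category of compact objects.

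Extend the t-structure to $A\mmod(\Rep(\sR))$ compatibly with filtered colimits. The tensor product is t-exact, and so is base change along any map of cochain algebras. Base change along the augmentation sends $L_A$ to $L$. So it is faithful on the heart, and the $L_A$ are the simple objects.

\sssec{}
Let $\bH(A)$ be the left completion of $A\mmod(\Rep(\sR))$. It is a symmetric monoidal DG category, functorially in $A$ (see \cite[Sects.~C.3.6 and C.4.6]{Lu2}). The augmentation provides a fiber functor. Left completion does not change the bounded below part, so $\bH(A)$ is a coherent Tannakian category. By \eqref{e:homs}, it is of finite type if and only if $A$ is.

\begin{prop}\label{p:model}
Every coherent Tannakian category $\bH$ is equivalent, as a symmetric monoidal category with a t-structure, to $\bH(A)$ for some $\sR$ and $A$.
\end{prop}

\begin{proof}
By Tannaka duality, $\bH^\heartsuit$ is the category of representations of a pro-algebraic group. Let $\sR$ be its pro-reductive quotient.

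Let $\bH^{\on{fin}}\subset\bH$ be the subcategory of finite objects. The inclusion of the semi-simple objects gives a symmetric monoidal functor $\Rep(\sR)\to\on{Ind}(\bH^{\on{fin}})$ between rigid categories, whose image generates the target. Its right adjoint is therefore continuous, $\Rep(\sR)$-linear and conservative. By Barr--Beck--Lurie,
$$\on{Ind}(\bH^{\on{fin}})\simeq A\mmod(\Rep(\sR))$$
for a commutative algebra $A$ with $\CHom_\sR(L,A)=\CHom_\bH(L,\one)$. In particular, $H^{<0}(A)=0$ and $H^0(A)=\sfe$.

Since the characteristic is $0$, we may take $A$ to be strictly commutative (\cite[Sect.~4.5.4]{Lu1}). We then replace it by a Sullivan model: start from the free algebra on $H^{>0}(A)$, and repeatedly adjoin generators to kill the kernel on cohomology. This can be done equivariantly, by semi-simplicity. The kernel always lies in degrees $\geq2$, so all generators have positive degree. Thus $A$ becomes a cochain algebra.

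The functor $\on{Ind}(\bH^{\on{fin}})\to\bH$ is t-exact. On bounded below parts it is fully faithful by Definition \ref{d:coh}(ii), and then essentially surjective by (i). Passing to left completions proves the claim.
\end{proof}

Main Theorem \ref{t:main} does not involve the choice of fiber functor. So from now on $\bH=\bH(A)$, and we write $P_A$, $\Fam_A$ and $\CZ_A$.

\ssec{Attaching cells}

\sssec{}
For a representation $W$ of $\sR$ and $n\geq0$, let $B_n:=\sfe\oplus W[-n]$ be the split square-zero extension. It is a cochain algebra if $n\geq 1$.

Let $A$ be a cochain algebra. For $n\geq1$, choose an $\sR$-stable complement $C^n\subset A^n$ to the cocycles, and set
$$A_n:=A/(C^n\oplus A^{>n}).$$
This cochain algebra vanishes in degrees $>n$, and has the same cohomology as $A$ in degrees $\leq n$. The $A_n$ form a tower with homotopy limit $A$. The algebra $A_1$ is $B_1$ for $W=H^1(A)$.

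\sssec{}\label{sss:cell}
Suppose that $A^{>n}=0$ with $n\geq2$. Choose an $\sR$-stable complement $W\subset A^n$ to the coboundaries. Set
$$A':=A\oplus W[1-n],$$
where the differential maps the new summand identically onto $W\subset A^n$, and the product of the new summand with any element of positive degree is zero. The Leibniz rule holds because $\overline A\cdot A^n=0$.

The projection $A'\to A_{n-1}$ is a quasi-isomorphism. Killing $\overline A$ gives a surjection $A'\to B_{n-1}$. We obtain a square that is Cartesian, both strictly and up to homotopy:
\begin{equation}\label{e:square}
\begin{CD}
A@>>>A'\\ @VVV@VVV\\ \sfe@>>>B_{n-1}.
\end{CD}
\end{equation}
If $A=B_n$, then $A'$ is quasi-isomorphic to $\sfe$.

\begin{prop}\label{p:limits}
{\em(a)} For the square \eqref{e:square}, we have $\CZ_A\simeq\CZ_{A'}\times_{\CZ_{B_{n-1}}}\CZ_\sfe$.

\smallskip\noindent{\em(b)} For any cochain algebra $A$, we have $\CZ_A\simeq\lim_n\CZ_{A_n}$.
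\end{prop}

\begin{proof}
Tensoring with $\QCoh(S)$ preserves limits. So it suffices to prove the same statements for $\bH(-)$ in place of $\CZ$. Limits along t-exact functors carry left- and right-complete t-structures, so it suffices to compare bounded objects.

(a) Let $\bH'$ be the fiber product of categories. The functor $\bH(A)\to\bH'$ preserves $\CHom(h,h')$ for simple $h,h'$, by \eqref{e:homs}. By extensions and Definition \ref{d:coh}(ii), it does so for $h$ finite and $h'$ arbitrary in the heart. By colimits in $h$, it does so for all $h,h'$ in the heart. Hence it is fully faithful on bounded objects.

The heart of $\bH'$ is the full subcategory of $\bH(A')^\heartsuit$ of objects whose image in $\bH(B_{n-1})^\heartsuit$ is semi-simple. This subcategory is closed under subquotients. So each of its objects is a filtered union of iterated extensions, within $\bH'$, of the objects $L_{A'}$. Therefore it comes from $\bH(A)$.

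(b) The fiber of $A\to A_n$ has cohomology in degrees $>n$. By the same d\'evissage, so does the fiber of
$$\CHom_{\bH(A)}(h,h')\to\CHom_{\bH(A_n)}(h,h'),\qquad h,h'\in\bH(A)^\heartsuit.$$
Hence $\bH(A)\to\bH(A_n)$ is an equivalence on hearts for $n\geq2$. By induction on $m$, it is an equivalence on objects concentrated in degrees $[-m,0]$ for $n\geq m+2$. This gives the claim.
\end{proof}

\section{The case of cohomological dimension at most one}\label{s:one}

In this section we prove that $\bH(\sfe)$ is adapted, and that so is $\bH(B_1)$ when it is of finite type. Both categories turn out to be compactly generated, so that Sect.~\ref{sss:dualizable} applies.

\ssec{The semi-simple case}

\begin{prop}\label{p:ss}
The category $\bH(\sfe)=\Rep(\sR)$ is adapted.
\end{prop}

\sssec{}
Let $V_0$ be the direct sum of a faithful finite-dimensional representation of $\sG$ and one of its reductive quotient. Put $d=\dim V_0$.

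For an isomorphism class $\mu$ of $d$-dimensional representations of $\sR$, let $Z_\mu\subset\CZ_\sfe^\rig$ be the open and closed locus where $V_0$ restricts to $\mu$. By Sect.~\ref{sss:homs}, it is a classical scheme, closed in $GL(V_0)/\on{Aut}(\mu)$. Since $\on{Aut}(\mu)$ is reductive, $Z_\mu$ is affine of finite type.

We must show that $\prod_\mu\QCoh(Z_\mu)$ corepresents $P^\rig_\sfe$.

\sssec{}
Let $\bA$ be symmetric monoidal, and set $\Lambda:=\tau^{\leq0}\CHom_\bA(\one,\one)$. The functor $\Lambda\mmod\to\bA$ identifies the $\infty$-category of finitely generated projective $\Lambda$-modules with that of retracts of finite sums of copies of $\one_\bA$.

Let $E\in P_\sfe^\rig(\bA)$. For a finite-dimensional representation $V$ of $\sG$, write
$$E(V)=\bigoplus_L E_L(V)\otimes L,\qquad E_L(V)\in\bA.$$
The underlying object of $\bA$ is $V\otimes\one$. So each $E_L(V)$ is a finitely generated projective $\Lambda$-module.

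Let $\varepsilon_\mu\in H^0(\Lambda)$ be the idempotent of the locus where, for each $L$ occurring in $\mu$, the rank of $E_L(V_0)$ is the multiplicity of $L$ in $\mu$. On this locus all other $E_L(V_0)$ vanish, by counting ranks. The $\varepsilon_\mu$ are orthogonal. We claim that
\begin{equation}\label{e:idemp}
\bigoplus_\mu\varepsilon_\mu\one_\bA\overset{\sim}\to\one_\bA.
\end{equation}
Indeed, for a finite set $\Sigma$ of irreducibles, the $d$-th exterior power of $\bigoplus_{L\in\Sigma}E_L(V_0)\otimes L$ is the summand of $\wedge^d(V_0\otimes\one)\simeq\one$ cut out by the $\varepsilon_\mu$ with $\mu$ supported on $\Sigma$. Taking the colimit over $\Sigma$ gives \eqref{e:idemp}.

\sssec{Proof of Proposition \ref{p:ss}}
By \eqref{e:idemp}, the point $E$ determines a decomposition $\bA=\prod_\mu\bA_\mu$. So does any symmetric monoidal functor from $\prod_\mu\QCoh(Z_\mu)$ to $\bA$. It therefore suffices to show that the points $E$ with $\varepsilon_\mu=1$ are corepresented by $\QCoh(Z_\mu)$.

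For such a point, consider the $V$ for which $E_L(V)=0$ for almost all $L$. This class contains $V_0$, and is closed under summands, duals, tensor products and extensions. Hence it contains every finite-dimensional $V$.

A symmetric monoidal functor out of $\Rep(\sG)$ is the same as an $\sfe$-linear symmetric monoidal functor on finite-dimensional representations that sends short exact sequences to fiber sequences. The last condition is automatic in the presence of a rigidification. We have just seen that our functors take values in the category of finite sums $\bigoplus M_L\otimes L$ with $M_L$ finitely generated projective over $\Lambda$. This category is the same for $\bA$ and for $\Lambda\mmod$.

Thus the space of points with $\varepsilon_\mu=1$ is $Z_\mu(\Spec\Lambda)$. Since $Z_\mu$ is affine, this is $\Maps_{\on{SymMon}}(\QCoh(Z_\mu),\bA)$. \qed

\ssec{The free case}

\sssec{}
Let $W$ be any representation of $\sR$. For a symmetric monoidal $\bA$, set
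$$\bB:=\bA\otimes\Rep(\sR),\qquad \wt\bH_\bA:=\bB\underset{B_0\mmod(\bB)}\times\bB.$$
Since $B_1\simeq\sfe\times_{B_0}\sfe$, base change gives a symmetric monoidal functor
$$\Phi_\bA:B_1\mmod(\bB)\to\wt\bH_\bA.$$
Its right adjoint takes the fiber product of the components. So the unit of the adjunction is an isomorphism, and $\Phi_\bA$ is fully faithful. Both adjoints commute with change of $\bA$.

Reduction modulo $W$ identifies the two components of an object of $\wt\bH_\bA$. Hence the composite $\wt\bH_\bA\to\bB\to\bA$ of the first projection and the forgetful functor is conservative.

\sssec{}
Take $\bA=\Vect_\kappa$ for a field $\kappa\supset\sfe$. Then $\wt\bH_\bA$ has a left-complete t-structure. Its heart consists of pairs $(M,\theta)$, where $M$ is a representation of $\sR$ over $\kappa$ and $\theta:M\to M\otimes W$ is equivariant. Call such a pair \emph{locally nilpotent} if each vector is killed by some iterate $\theta^k:M\to M\otimes W^{\otimes k}$.

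\begin{lem}\label{l:nilp}
For $\bA=\Vect_\kappa$, the image of $\Phi_\bA$ consists of the objects with locally nilpotent cohomologies. In particular, $B_1\mmod(\Rep(\sR))$ is left-complete, and so equals $\bH(B_1)$.
\end{lem}

\begin{proof}
The image is the subcategory generated by the pairs $(M,0)$. Locally nilpotent pairs form a Serre subcategory closed under direct sums, which gives one inclusion.

Conversely, a locally nilpotent pair lies in the image, as one sees by filtering it by the kernels of the $\theta^k$. Since $\bB$ is semi-simple, the complex of maps from an object of the heart of $\wt\bH_\bA$ to a connective object lies in degrees $\leq1$. So every object of $\wt\bH_\bA$ is the direct sum of its shifted cohomologies. This gives the other inclusion.

The last assertion follows because $\Phi_{\Vect_\sfe}$ is t-exact.
\end{proof}

\begin{lem}\label{l:lifts}
For any $\bA$ and $E_0\in P_\sfe(\bA)$, the space of lifts of $E_0$ along the first projection to a symmetric monoidal functor $\Rep(\sG)\to\wt\bH_\bA$ is $\Maps_\bB(\one,W\otimes E_0(\sg))$.
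\end{lem}

\begin{proof}
A lift is a symmetric monoidal automorphism of $B_0\otimes E_0$, trivialized modulo $W$. Automorphisms of $B_0\otimes E_0$ are maps of commutative algebras $E_0(\CO_\sG)\to B_0$ in $\bB$, where $\sG$ acts on $\CO_\sG$ by conjugation. The trivialization says that the map lifts the augmentation at $1\in\sG$, that is, it is a derivation with values in $W$.

The functor $E_0$ commutes with forming the cotangent space of an augmented algebra. So these derivations are the maps $E_0(\sg^\vee)\to W$.
\end{proof}

\sssec{}
Suppose now that $W$ has finite multiplicities. Let $N\to\CZ_\sfe^\rig$ be the vector bundle whose fiber at $\phi$ is $(W\otimes\sg_\phi)^\sR$. It has finite rank over each $Z_\mu$.

\begin{prop}\label{p:free}
The category $\bH(B_1)$ is adapted. The prestack $\CZ^\rig_{B_1}$ is the formal completion of $N$ along a closed subset containing the zero section.
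\end{prop}

\begin{proof}
By Proposition \ref{p:ss} and Lemma \ref{l:lifts}, rigidified symmetric monoidal functors $\Rep(\sG)\to\wt\bH_\bA$ are corepresented by $\QCoh(N)$. Let $\wt E$ be the universal one.

For a finite-dimensional representation $V$ of $\sG$, consider the cone of the counit of the adjunction for $\Phi$, evaluated on $\wt E(V)$. Let $C_V\in\QCoh(N)$ be its underlying object. Then $P^\rig_{B_1}(\bA)$ is the space of symmetric monoidal functors $\QCoh(N)\to\bA$ that kill all the $C_V$.

By Lemma \ref{l:nilp}, the fibers of all the $C_V$ vanish at a point $x\in N$ if and only if $\theta_x^{\dim V}=0$ on every $\wt E(V)_x$. These equations define a closed subset $Y$, which contains the zero section.

Apply Sect.~\ref{sss:formal} over each $Z_\mu$. It shows that the $C_V$ generate $\QCoh(N-Y)$, so that $P_{B_1}^\rig$ is corepresented by $\QCoh(N^\wedge_Y)$. Evaluating on $\bA=\QCoh(S)$ gives $\CZ_{B_1}^\rig=N^\wedge_Y$.
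\end{proof}

\section{Proof of Main Theorem \ref{t:main}(a) and (b)}\label{s:proof}

All cochain algebras in this section are of finite type.

\ssec{The universal family}

\begin{prop}\label{p:affine}
The maps $\CZ_\sfe\to\CZ_{B_n}$ and $\CZ_{A_{n+1}}\to\CZ_{A_n}$ (for $n\geq1$), and the map $\CZ_A\to\CZ_{A_1}$, are affine.
\end{prop}

\begin{proof}
By Proposition \ref{p:free}, $\CZ_\sfe\to\CZ_{B_1}$ is a closed embedding. Let $n\geq 2$, and suppose that $\CZ_\sfe\to\CZ_{B_{n-1}}$ is affine. By Proposition \ref{p:limits}(a), the map $\CZ_{B_n}\to\CZ_\sfe$ is a base change of it, and hence is affine. So its section $\CZ_\sfe\to\CZ_{B_n}$ is affine too.

The remaining assertions now follow from Proposition \ref{p:limits}.
\end{proof}

\sssec{}
By Sect.~\ref{sss:star} and Propositions \ref{p:free} and \ref{p:affine}, $\CZ_A$ has property \eqref{e:star}. Taking $\bD=\bH(A)$, we see that there is a unique universal family. By uniqueness, the maps \eqref{e:sym} and \eqref{e:mon} are natural in $A$.

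Let $Q_A(\bA)$ denote the source of \eqref{e:sym}. Sheaves on the source of an affine morphism are modules over an algebra, compatibly with base change and with filtered colimits of algebras. So Propositions \ref{p:limits} and \ref{p:affine} give
\begin{equation}\label{e:Q}
Q_A\simeq Q_{A'}\underset{Q_{B_{n-1}}}\times Q_\sfe\quad\text{for the square \eqref{e:square}},\qquad Q_A\simeq\lim_nQ_{A_n}\quad\text{for any }A.
\end{equation}

\ssec{Maps between dualizable objects}

The results of this subsection take the place of dualizability of $\bH$.

\begin{lem}\label{l:coinv}
The unit functor $\Vect_\sfe\to\bH(A)$ has a left adjoint, denoted $\coinv_A$.
\end{lem}

\begin{proof}
(Compare \cite[Lemma 1.7.10]{AGKRRV}.) We must show that $V\mapsto\Maps(h,V\otimes\one)$ preserves products, for every $h$. We have
$$\Maps(h,V\otimes\one)=\lim_n\Maps(\tau^{\geq-n}h,\tau^{\geq-n}V\otimes\one).$$
So we may take $h$ bounded below, and consider only products in $\Vect_\sfe^{\geq-n}$. Writing $h$ as a colimit, we may take it to be finite.

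Then $\CHom(h,V\otimes\one)=\CHom(h,\one)\otimes V$ by Definition \ref{d:coh}(ii). The complex $\CHom(h,\one)$ is bounded below with finite-dimensional cohomologies. Hence tensoring with it preserves products in $\Vect_\sfe^{\geq-n}$.
\end{proof}

\begin{prop}\label{p:mono}
Let $A\to A(j)$, $j\in J$, be a cone of cochain algebras of finite type that exhibits $A$ as a homotopy limit.

\smallskip\noindent{\em(a)} For symmetric monoidal $\bA$, the map $P_A(\bA)\to\lim_jP_{A(j)}(\bA)$ is a monomorphism.

\smallskip\noindent{\em(b)} If $J^{\on{op}}$ is sifted, then for monoidal $\bA$ the map $\Fam_A(\bA)\to\lim_j\Fam_{A(j)}(\bA)$ is a monomorphism.
\end{prop}

\begin{proof}
Let $f_j:\bH(A)\to\bH(A(j))$ be the base change functors. We first show that
\begin{equation}\label{e:coinv}
\colim_{j\in J^{\on{op}}}\ \coinv_{A(j)}\circ f_j\to\coinv_A
\end{equation}
is an isomorphism. Its value on $h$ has linear dual
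$$\CHom(h,\one)\to\lim_j\CHom(f_jh,\one).$$
This is an isomorphism for $h=L_A$, by \eqref{e:homs}. Taking colimits, it is one for all $h$ bounded below. Both sides send $\bH(A)^{\leq-n}$ to $\Vect_\sfe^{\geq n}$, so it is an isomorphism for all $h$.

In case (a), let $I$ be a one-element set. In case (b), let $I$ be any finite set. Using siftedness in the second case, we deduce from \eqref{e:coinv} that
$$\colim_j\ \on{Id}_\bA\otimes(\coinv_{A(j)}\circ f_j)^{\otimes I}\simeq\on{Id}_\bA\otimes\coinv_A^{\otimes I}.$$
Let $x,y\in\bA\otimes\bH(A)^{\otimes I}$ be objects with left and right duals. For the appropriate dual $y^\vee$, we have
$$\CHom(x,y)=\CHom(x\otimes y^\vee,\one)=\CHom_\bA\big((\on{Id}_\bA\otimes\coinv_A^{\otimes I})(x\otimes y^\vee),\one_\bA\big),$$
and similarly for each $A(j)$. It follows that
$$\bA\otimes\bH(A)^{\otimes I}\to\lim_j\ \bA\otimes\bH(A(j))^{\otimes I}$$
is fully faithful on such objects.

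A monoidal or symmetric monoidal functor out of $\Rep(\sG)^{\otimes I'}$ is determined by its restriction to compact objects, and it sends them to objects with left and right duals. So the last displayed functor induces a monomorphism on spaces of such functors. This proves (a).

It also proves (b), since $\Fam_A(\bA)$ is the limit, over the twisted arrows $I'\to I$ of finite sets, of the spaces $\Maps_{\on{Mon}}(\Rep(\sG)^{\otimes I'},\bA\otimes\bH(A)^{\otimes I})$.
\end{proof}

\ssec{Proof of point (a)}

\sssec{}\label{sss:sandwich}
We will repeatedly use the following remark. If a composite of maps of spaces $X_1\to X_2\to X_3$ is an isomorphism and the second map is a monomorphism, then both maps are isomorphisms.

\sssec{}
Suppose first that $H^{>n}(A)=0$. We argue by induction on $n$, and we may replace $A$ by $A_n$. The case $n=1$ is Proposition \ref{p:free}.

For $n\geq2$, consider the square \eqref{e:square} and the maps
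\begin{equation}\label{e:step}
Q_A(\bA)\to P_A(\bA)\to P_{A'}(\bA)\underset{P_{B_{n-1}}(\bA)}\times P_\sfe(\bA).
\end{equation}
The induction hypothesis applies to $A'$, $B_{n-1}$ and $\sfe$. So the composite is an isomorphism, by \eqref{e:Q}. The second map is a monomorphism, by Proposition \ref{p:mono}(a). Hence both maps are isomorphisms.

For a general $A$, apply the same argument to $Q_A(\bA)\to P_A(\bA)\to\lim_nP_{A_n}(\bA)$. \qed

\ssec{Proof of point (b)}

A pushout of symmetric monoidal categories need not be a pushout of monoidal ones. So we first replace \eqref{e:square} by a cosimplicial diagram.

\sssec{}
In the situation of Sect.~\ref{sss:cell}, put $B=B_{n-1}$. Let $A(\bullet)$ be the cobar construction for the fiber of $A'\to B$ in augmented algebras:
$$A(k)=A'\underset{\sfe}\times B\underset{\sfe}\times\cdots\underset{\sfe}\times B\qquad(k\text{ copies of }B).$$
Its totalization is $A$. Each $A(k)$ is a cochain algebra of finite type with no cohomology in degrees $\geq n$.

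\begin{lem}\label{l:bar}
The category $\QCoh(\CZ_A)$ is the geometric realization of $\QCoh(\CZ_{A(\bullet)})$ in symmetric monoidal DG categories.
\end{lem}

\begin{proof}
Consider the maps of functors of $\bA$
$$P_A\to\Tot\,P_{A(\bullet)}\to\Tot\Big(P_{A'}\underset{P_\sfe}\times P_B\underset{P_\sfe}\times\cdots\underset{P_\sfe}\times P_B\Big)\simeq P_{A'}\underset{P_B}\times P_\sfe.$$
The composite is the second map in \eqref{e:step}, so it is an isomorphism. The second map is a monomorphism, by Proposition \ref{p:mono}(a) applied to the fiber product defining each $A(k)$. Hence the first map is an isomorphism. By Main Theorem \ref{t:main}(a), we get $Q_A\simeq\Tot\,Q_{A(\bullet)}$.
\end{proof}

\sssec{}
The forgetful functor from symmetric monoidal to monoidal DG categories preserves sifted colimits. So Lemma \ref{l:bar} also holds in monoidal DG categories. Likewise, by \eqref{e:Q}, $\QCoh(\CZ_A)$ is the colimit of the $\QCoh(\CZ_{A_n})$ in monoidal DG categories.

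Suppose that $H^{>n}(A)=0$, and argue by induction on $n$, again replacing $A$ by $A_n$. For $n=1$, the category $\bH(A)$ is dualizable and adapted, so Sect.~\ref{sss:dualizable} applies. For $n\geq2$, consider
$$\Maps_{\on{Mon}}(\QCoh(\CZ_A),\bA)\to\Fam_A(\bA)\to\Tot\,\Fam_{A(\bullet)}(\bA).$$
The composite is an isomorphism, by Lemma \ref{l:bar} and the induction hypothesis for the $A(k)$. The second map is a monomorphism, by Proposition \ref{p:mono}(b). So the first map is an isomorphism.

For a general $A$, use the tower $A_n$ in place of $A(\bullet)$. \qed

\section{Proof of Main Theorem \ref{t:main}(c)}\label{s:converse}

When $A$ is not of finite type, we will find an infinite-dimensional linear space inside $\CZ_A$. This space carries more quasi-coherent sheaves than the universal property allows.

\ssec{An infinite-dimensional linear space}

\sssec{}
Let $U$ be a vector space with basis $u_1,u_2,\dots$, let $m\geq0$, and set $T:=\BV(U[-m])$. Let $\langle\CO_T\rangle\subset\QCoh(T)$ be the full subcategory generated by $\CO_T$ under shifts and colimits. It is a symmetric monoidal DG category.

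\begin{lem}\label{l:bad}
We have $\langle\CO_T\rangle\neq\QCoh(T)$.
\end{lem}

\begin{proof}
Write $T=\colim_nT_1^n$, where $T_1=\Spec\Sym(\sfe[m])$ has a coordinate $t$ of degree $-m$. The $\CO_{T_1}$-module $\sfe\oplus\sfe t$ is an extension of $\sfe$ by $\sfe[m]$. Its class defines a natural operator $w$ of degree $m+1$ on the fiber at the origin of any object of $\QCoh(T_1)$. Restricting to the coordinate axes, we get natural operators $w_1,w_2,\dots$ on the fiber $\CM_0$ of any $\CM\in\QCoh(T)$.

Consider the following condition on $\CM$: for every $x\in H^*(\CM_0)$ and every $a$, we have
$$w_bw_{b-1}\cdots w_a(x)=0\quad\text{for }b\gg0.$$
It holds for $\CO_T$, and it is preserved by shifts and direct sums. It is preserved by cones, by the long exact sequence. So it holds on $\langle\CO_T\rangle$.

Let $\CF\in\QCoh(T_1)$ be the fiber of $t:\CO\to\CO[-m]$. Then $\CF_0=\sfe\oplus\sfe[-m-1]$. The cohomology of $\CF\otimes_{\CO}(\sfe\oplus\sfe t)$ has dimension $2$, so $w$ maps $H^0(\CF_0)$ isomorphically onto $H^{m+1}(\CF_0)$.

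Define $\CM\in\QCoh(T)=\lim_n\QCoh(T_1^n)$ by
$$\CM|_{T_1^n}:=\CF^{\boxtimes n}\otimes\bigotimes_{k>n}\CF_0,$$
where the infinite tensor product is the colimit along the inclusions $\sfe\to\CF_0$. Then $\CM_0=\bigotimes_{k\geq1}\CF_0$, with $w_k$ acting on the $k$-th factor. Thus $w_b\cdots w_1(1)\neq0$ for all $b$, and $\CM\notin\langle\CO_T\rangle$.
\end{proof}

\ssec{Mapping the linear space to the moduli prestack}

\sssec{}
Let $A$ be a cochain algebra that is not of finite type. Let $i\geq1$ be minimal such that $(H^i(A)\otimes L)^\sR$ is infinite-dimensional for some $L$, and fix such an $L$. Take
$$\sG:=GL(L)\ltimes L,\qquad\phi:\sR\to GL(L)\subset\sG.$$
For a cochain algebra $D$, let $\CZ_{D,\phi}$ be the fiber of $\CZ_D\to\CZ_\sfe$ over $\phi$. It is a pointed prestack. By Sect.~\ref{sss:homs}, it is affine over $\CZ_D$.

\sssec{}
For any $W$, Lemmas \ref{l:nilp} and \ref{l:lifts} give a monomorphism $\CZ_{B_1,\phi}\to\BV((W\otimes\sg)^\sR)$. By Proposition \ref{p:limits}(a), $\CZ_{B_n,\phi}$ is the loop space of $\CZ_{B_{n-1},\phi}$. So we get monomorphisms
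$$\gamma_n:\CZ_{B_n,\phi}\to\BV((W\otimes\sg)^\sR[1-n]).$$
Put $N_n:=(H^n(A)\otimes\sg)^\sR$; it is finite-dimensional for $n<i$. Applying Proposition \ref{p:limits}(a) to $A_n$, we obtain
\begin{equation}\label{e:equations}
\CZ_{A_n,\phi}\simeq\on{Fib}\big(\CZ_{A_{n-1},\phi}\to\BV(N_n[2-n])\big),\qquad n\geq2.
\end{equation}

\sssec{}\label{sss:beta}
We have $\Rep(\sG)=\Sym(L^\vee[-1])\mmod(\Rep(GL(L)))$. Let $\bA$ be symmetric monoidal. A map
$$\one_\bA\to(\overline D\otimes L)^\sR[1]\otimes\one_\bA$$
is the same as a map of augmented algebras $\Sym(L^\vee[-1])\to D$ in $\bA\otimes\Rep(\sR)$. So it defines a point of $P_D(\bA)$ lying over $\phi$. In particular we get a map, natural in $D$,
$$\beta_D:\BV((\overline D\otimes L)^\sR[1])\to\CZ_{D,\phi}.$$

Up to sign, $\gamma_n\circ\beta_{B_n}$ is the linear map induced by $L\subset\sg$. Indeed, by looping it suffices to take $n=1$. An augmented map $\Sym(L^\vee[-1])\to\sfe\times_{B_0}\sfe$ amounts to an augmented map $\Sym(L^\vee)\to B_0$. The corresponding automorphism in Lemma \ref{l:lifts} is given by this $B_0$-point of the subgroup $L\subset\sG$.

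\sssec{}
Now let $W\subset A^i$ be an $\sR$-stable space of cocycles representing $H^i(A)$. Choose a subspace $U\subset(W\otimes L)^\sR\subset N_i$ of countably infinite dimension. Restricting $\beta_A$, we get
$$\tau:T=\BV(U[1-i])\to\CZ_{A,\phi}.$$

\begin{prop}\label{p:generate}
After replacing $U$ by a subspace of finite codimension, the image of the pullback functor $\QCoh(\CZ_A)\to\QCoh(T)$ generates $\QCoh(T)$.
\end{prop}

\sssec{Deduction of Main Theorem \ref{t:main}(c)}
The tautological map $\CO_T\to U[1-i]\otimes\CO_T$ lies in $\langle\CO_T\rangle$. By Sect.~\ref{sss:beta}, it defines a point of $P_A(\langle\CO_T\rangle)$.

Suppose that $\bH(A)$ is adapted. Then this point comes from a symmetric monoidal functor $\Psi:\QCoh(\CZ_A)\to\langle\CO_T\rangle$. Moreover,
$$\Maps_{\on{SymMon}}(\QCoh(\CZ_A),\QCoh(T))\simeq\lim_{S\to T}P_A(\QCoh(S)).$$
The functor $\Psi$ and the pullback functor have the same image in the right-hand side, so they are isomorphic. Hence the pullback functor lands in $\langle\CO_T\rangle$. This contradicts Proposition \ref{p:generate} and Lemma \ref{l:bad}. \qed

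\ssec{Proof of Proposition \ref{p:generate}}

\sssec{}
Since $\CZ_{A,\phi}\to\CZ_A$ is affine, the image of pullback along it generates. So it suffices to make $\tau^*$ essentially surjective. Choose a linear retraction $p:N_i\to U$.

If $i=1$, then up to sign the composite
$$\CZ_{A,\phi}\to\CZ_{A_1,\phi}\overset{\gamma_1}\to\BV(N_1)\overset{p}\to T$$
is a retraction of $\tau$, and we are done.

\sssec{}
Assume that $i\geq2$. Let $\wh\CZ$ and $\wh\CZ_n$ be the formal completions of $\CZ_{A,\phi}$ and $\CZ_{A_n,\phi}$ along the preimage of the origin of the finite-dimensional space $\BV(N_1)$. The map $\tau$ factors through $\wh\CZ$.

Restriction $\QCoh(\CZ_{A,\phi})\to\QCoh(\wh\CZ)$ is essentially surjective, as one sees by applying Sect.~\ref{sss:formal} to each affine scheme over $\CZ_{A,\phi}$ and passing to the limit. So it suffices to exhibit $T$, after shrinking $U$, as a retract of $\wh\CZ$.

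\sssec{}
By Proposition \ref{p:free}, $\wh\CZ_1$ is the formal spectrum of a power series ring. By \eqref{e:equations}, for $n<i$ the prestack $\wh\CZ_n$ is cut out of $\wh\CZ_{n-1}$ by finitely many equations of degree $2-n$. By induction, $Y:=\wh\CZ_{i-1}$ is the formal spectrum of a connective algebra $\Lambda$, where $H^0(\Lambda)$ is a complete Noetherian local ring and each $H^j(\Lambda)$ is finitely generated over it.

The complex $\Gamma(Y,U\otimes\CO_Y)$ is the derived completion of $U\otimes\Lambda$ at the maximal ideal. Derived completion has finite amplitude, and on a direct sum of copies of a finitely generated module it agrees with the usual completion. Hence $H^j\,\Gamma(Y,U\otimes\CO_Y)$ is the space of sequences in $H^j(\Lambda)$ that tend to zero adically.

\sssec{}
By \eqref{e:equations}, $\wh\CZ_i$ is the fiber of a map $f:Y\to\BV(N_i[2-i])$. The class of $p\circ f$ is a sequence $f_1,f_2,\ldots\in H^{2-i}(\Lambda)$ tending to zero.

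The submodule spanned by the $f_k$ is generated by $f_1,\dots,f_r$ for some $r$. By Artin--Rees, we can write
$$f_k=\sum_{j\leq r}c_{kj}f_j\quad(k>r),\qquad c_{kj}\in H^0(\Lambda),\qquad c_{kj}\to0\text{ as }k\to\infty.$$
Let $U'\subset U$ be the span of the $u_k$ with $k>r$. Define $g:U\otimes\CO_Y\to U'\otimes\CO_Y$ by
$$g(u_k)=u_k\quad(k>r),\qquad g(u_j)=-\sum_{k>r}c_{kj}u_k\quad(j\leq r).$$
All components of the class of $g\circ p\circ f$ vanish, so we may choose a null-homotopy of it over $Y$.

\sssec{}
Over $\wh\CZ_i$ there is a second null-homotopy, coming from the tautological null-homotopy of $f$. Their difference is a map
$$\rho:\wh\CZ_i\to T':=\BV(U'[1-i]).$$
Let $y\in Y$ be the closed point. The fiber of $\wh\CZ_i$ over $y$ is $\BV(N_i[1-i])$, and on it $\rho$ is, up to sign, the linear map $g_y\circ p$. There is no constant term, because $T'(\Spec\sfe)$ is contractible for $i\geq 2$.

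The inclusion of $W$ defines a map of algebras $B_i\to A_i$, compatible with the squares \eqref{e:square}. It identifies $\CZ_{B_i,\phi}$ with the above fiber, by means of $\gamma_i$. By naturality of $\beta$, the map $T\to\wh\CZ_i$ factors through $\beta_{B_i}$. By Sect.~\ref{sss:beta}, it is therefore, up to sign, the linear map to this fiber given by $U\subset N_i$.

Since $g_y\circ p$ is the identity on $U'$, the composite
$$T'\overset{\tau}\to\wh\CZ\to\wh\CZ_i\overset{\rho}\to T'$$
is $\pm\on{id}$. Thus $T'$ is a retract of $\wh\CZ$. \qed

\begin{thebibliography}{AGKRRV}

\bibitem[AGKRRV]{AGKRRV} D.~Arinkin, D.~Gaitsgory, D.~Kazhdan, S.~Raskin, N.~Rozenblyum and Y.~Varshavsky, \emph{The stack of local systems with restricted variation and geometric Langlands theory with nilpotent singular support}, arXiv:2010.01906.

\bibitem[FS]{FS} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

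\bibitem[Ga1]{Ga1} D.~Gaitsgory, \emph{Sheaves of categories and the notion of 1-affineness}, Contemp. Math. {\bf 643} (2015).

\bibitem[Ga2]{Ga2} D.~Gaitsgory, \emph{Local and global Langlands conjecture(s) over function fields}, arXiv:2509.24902.

\bibitem[GKRV]{GKRV} D.~Gaitsgory, D.~Kazhdan, N.~Rozenblyum and Y.~Varshavsky, \emph{A toy model for the Drinfeld--Lafforgue shtuka construction}, Indag. Math. {\bf 33} (2022).

\bibitem[GR]{GR} D.~Gaitsgory and S.~Raskin, \emph{Geometric Langlands in positive characteristic from characteristic zero}, arXiv:2508.02237.

\bibitem[KPT]{KPT} L.~Katzarkov, T.~Pantev and B.~To\"en, \emph{Algebraic and topological aspects of the schematization functor}, arXiv:math/0503418.

\bibitem[Lu1]{Lu1} J.~Lurie, \emph{Higher Algebra}.

\bibitem[Lu2]{Lu2} J.~Lurie, \emph{Spectral Algebraic Geometry}.

\bibitem[Ne]{Ne} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology {\bf 31} (1992).

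\bibitem[NY]{NY} D.~Nadler and Z.~Yun, \emph{Spectral action in Betti geometric Langlands}, Israel J. Math. {\bf 232} (2019).

\bibitem[Pr]{Pr} J.~P.~Pridham, \emph{Pro-algebraic homotopy types}, arXiv:math/0606107.

\bibitem[Su]{Su} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES {\bf 47} (1977).

\end{thebibliography}

\end{document}
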